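\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Disorder perturbed flat bands: a proof of criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A flat band that touches a dispersive band at isolated points is believed to become critical under arbitrarily weak disorder. We prove this for on-site Cauchy disorder whenever an explicit coupling parameter is small. The result covers every energy of the flat band of the $\alpha$-${\mathcal T}_3$ lattice at small $\alpha$, and a finite fraction of the flat band of the chequerboard, Lieb, kagome and pyrochlore lattices. The information dimension of the eigenfunctions lies strictly between $0$ and $d$, and any limiting level statistics has a compressibility strictly between $0$ and $1$. The statistics is therefore neither Poisson nor Wigner-Dyson. It also differs from that of the Brownian ensemble previously proposed for it.
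\end{abstract}

\maketitle

\section{Introduction}

A flat band has no kinetic energy scale, so its eigenstates are selected by the disorder, however weak. The outcome depends on the projector $P$ onto the band. For an isolated band the projected problem has short range, and numerical studies find both localized and metallic phases \cite{goda,cadez}. If the band touches a dispersive band, $P$ typically decays as $r^{-d}$ in $d$ dimensions. Chalker, Pickles and Shukla \cite{cps} argued that the states are then critical and supported this numerically; see also \cite{jl,liu}. Shukla \cite{ps} later described the level statistics by a single complexity parameter and identified it with that of a Brownian (Rosenzweig-Porter) ensemble. Criticality in that approach rests on approximate formulae and on a numerically obtained fractal dimension.

The theory of $r^{-d}$ hopping goes back to Levitov \cite{lev}. He assigned a dipole moment to each state and followed its flow in a pair-resonance approximation, finding a critical fixed point only if the dipole has more than one component. Field theory \cite{aae} and numerics \cite{dkb} extend this picture, and a sum rule shows that the modes of the related plasmon problem cannot all be localized \cite{sfb}. Recent rigorous work treats localization lengths of power-law random band matrices \cite{fyy} and momentum-space multifractality for point-like scatterers in $d\ge5$ \cite{ku}. We know of no earlier proof of a fractional dimension, or of intermediate level statistics, for a disordered flat band. The difficulty is that the long-range hopping is not random. The dipole moments of almost all states could flow to zero, leaving Poisson statistics even if the states are not localized.

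Our objective is to exclude this, and to exclude metallic behavior as well. We use Cauchy disorder \cite{lloyd}, for which averaging over a site amounts to making it absorbing. The tools are subharmonicity in the spirit of Herman \cite{herman}, fractional moments \cite{am}, and a Brownian interpolation between absorbing and disordered sites (see \cite{sabot} for another use of such an interpolation). The main new step shows that the dipole moment induced by a source grows as a power of the length scale. It is an analog of Furstenberg's theorem on random matrix products \cite{furst}, and it needs a dipole with several components, as Levitov's flow suggests.

Section II states the theorem and section III sets up a scattering formulation. Section IV bounds the conductance at all scales, and section V proves the growth of the dipole moment. Section VI converts these two estimates into statistics. Section VII verifies the hypotheses for standard lattices, section VIII compares the result with Brownian ensembles, and section IX lists what remains open.

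\section{Model and criteria for criticality}

{\bf Weak disorder limit:}
Consider a torus of $L^d$ cells, with $d\ge2$, $m$ sites per cell and $N=mL^d$. The Hamiltonian is $H_0+wV$, where $H_0$ has a flat band at zero energy and the $V_x$ are independent with density $\varrho(V)=1/\pi(1+V^2)$. As $w\to0$ at fixed $L$, the flat band levels divided by $w$ tend to the eigenvalues $E_n$ of
\begin{equation}
H=PVP \quad\mbox{on the range of } P .
\end{equation}
We study $H$, with normalized eigenfunctions $\psi_n$, for large $L$. Its mean resolvent is $-P/(z+i)$, so the mean level density is $\nu/\pi$, where $\nu=\nu_L(E)=\Tr P/(1+E^2)$.

{\bf Band touching:}
Let $\hat P(k)$ be the $m\times m$ Bloch symbol of $P$. Sites on which it vanishes identically are discarded. We make two assumptions.

(H1) $\hat P$ is smooth except at $k=0$. Near that point $\hat P=\hat P_0+\hat P_1$, where $\hat P_0$ is homogeneous of degree zero and smooth for $k\ne0$, and $\partial^\beta\hat P_1=O(|k|^{1-|\beta|})$. The value $\hat P(0)$ may be any projector.

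Let $K({\bf r})$, ${\bf r}\neq0$, be the Fourier transform of $\hat P_0$. It is homogeneous of degree $-d$. Let ${\mathcal V}\subset{\mathbb C}^m$ be the span of the ranges of all $K({\bf r})$. Since $K(-{\bf r})=K({\bf r})^*$, these matrices vanish on ${\mathcal V}^\perp$. Fix a diagonal projector $\Pi$, possibly zero, that preserves ${\mathcal V}$. Put $\gamma=-2i/(E+i)$ and let $D$ be the unitary matrix $1+\gamma\Pi$.

(H2) ${\mathcal V}\ne0$. For each nonzero $p\in{\mathcal V}$ there is a unit vector $\omega$ such that $D^{-1}K(\omega)p$ is nonzero and the sine of its angle with the line ${\mathbb C}p$ exceeds a fixed $\lambda>0$.

The coupling parameter is
\begin{equation}
\epsilon(E)=|\gamma|\,\kappa,\qquad
\kappa=\max_{|\beta|\le10d}\,\sup_k\,|k|^{|\beta|}\,\|\partial^\beta(\hat P(k)-\Pi)\| ,
\end{equation}
where $k=0$ is included in the supremum for $\beta=0$.

{\bf Fluctuation measures:}
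Let $I$ be a compact energy interval and $f\ge0$ a nonzero smooth function supported in $I$. The mean entropy of the eigenfunctions is
\begin{equation}
\overline{\mathcal S}_L=\frac{\E\sum_nf(E_n)\,{\mathcal S}_n}{\E\sum_nf(E_n)},\qquad
{\mathcal S}_n=-\sum_x|\psi_n(x)|^2\ln|\psi_n(x)|^2 .
\end{equation}
The information dimension $D_1$ is defined by $\overline{\mathcal S}_L\simeq(D_1/d)\ln N$. We write $\langle\cdot\rangle_f$ for the average over $E$ with weight $f\nu$.

Levels are counted in a Lorentzian window. For $r>0$ put $\eta=r/\nu$, $z_\eta=E+\eta(E+i)$, $\phi(e)=\eta^2/|e-z_\eta|^2$, and
\begin{equation}
X=\sum_n\phi(E_n),\qquad \chi_L(E,r)=\frac{{\rm Var}\,X}{\E\sum_n\phi(E_n)^2}.
\end{equation}
The window holds $\E X=r/(1+\eta)$ levels. The same ratio, written $\chi(r)$, is defined for any limiting process. It equals $1$ for Poisson levels and tends to $0$ at large $r$ for Wigner-Dyson levels. If the number variance is asymptotically linear, $\chi(r)$ tends to its slope, the level compressibility.

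Constants $C$ depend only on $d,m,\lambda$. Constants $C'$ and $c>0$ may also depend on the lattice and on $I$. None depends on $L$.

{\bf Theorem.}
{\it There is $\epsilon_0(d,m,\lambda)>0$ with the following property. Assume (H1), assume (H2) for all $E\in I$, and let $\epsilon=\max_I\epsilon(E)\le\epsilon_0$. Then there are $c>0$ and $r_0$ such that, for every $f$:

(a) $c\ln N\le\overline{\mathcal S}_L\le C\epsilon^{1/3}\ln N$ for all large $L$.

(b) $\chi_L(E,r)\ge1-C\epsilon^{1/3}-C'r/N$ for $E\in I$ and $r\le\nu/10$.

(c) $\limsup_{n\to\infty}\frac1n\sum_{j\le n}\langle\chi_{2^j}(E,r)\rangle_f\le1-c$ for every fixed $r\ge r_0$.

(d) For almost every $E\in I$, if the unfolded levels near $E$ converge in law as $L\to\infty$, then the limit obeys $1-C\epsilon^{1/3}\le\chi(r)\le1-c$ for all integers $r\ge r_0$.}

We take $\epsilon_0$ so small that $C\epsilon^{1/3}\le1/2$.

\section{Scattering formulation}

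{\bf Open and closed sites:}
Fix $E$. For a complex potential with $\im v_x\le0$, let $G$ be the inverse of $P(v-E)P$ on the range of $P$, extended by zero. Then
\begin{equation}
\im G=G^*(-\im v)G=G(-\im v)G^* .
\label{ward}
\end{equation}
Put $U_x=(v_x+i)/(v_x-i)$. A site is {\it closed} if $v_x=V_x$, in which case $U_x$ is uniform on the unit circle. It is {\it open} if $v_x=-i$, so that $U_x=0$. It is {\it damped} at rate $t$ if $v_x=(1-t)V_x-it$. A damped site is closed by adding $it+tV'_x$, with $V'_x$ an independent copy of $V_x$. If all sites are damped at rate $t=\eta/(1+\eta)$, then
\begin{equation}
G=(1+\eta)(H-z_\eta)^{-1}.
\label{damp}
\end{equation}

Let $G^\Lambda$ be obtained from $G$ by opening all sites outside a set $\Lambda$. Let $S^\Lambda$ be the restriction of $1+2iG^\Lambda$ to $\Lambda^c$. By eq.(\ref{ward}) it is a contraction, and it is unitary if $\Lambda$ is closed. Since $v+i=-2iU/(1-U)$, Dyson's equation reads
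\begin{equation}
G=G^\Lambda+2i\,G^\Lambda T^\Lambda G^\Lambda,\qquad T^\Lambda=U(1-S^\Lambda U)^{-1}\ \mbox{ on }\Lambda^c .
\label{dyson}
\end{equation}
For empty $\Lambda$ we drop the superscript on $S$ and $T$. Then $S=1+\gamma P$, and eq.(\ref{dyson}) becomes
\begin{equation}
2iG=(1-U)\tilde S(1-U)-(1-U),\qquad \tilde S=(1-SU)^{-1}S=S(1-US)^{-1}.
\label{cay}
\end{equation}
All these inverses exist almost surely.

As a function of one $U_x$, each matrix element above is rational, with no pole in the open unit disc. Let $F$ be any vector of polynomials in these elements. By {\it Jensen's inequality}, closing an open or damped site cannot decrease the conditional mean of $\ln\|F\|$, or of $\|F\|^s$ for $s>0$. A bounded $F$ keeps its mean.

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms, $e_x$ for the site basis, and $\Omega=(1-|U|^2)^{1/2}=|1-U|(-\im v)^{1/2}$.

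{\bf Lemma 1.}
{\it Let each site be open, closed or damped, let $S,S'$ be arbitrary contractions, and let $Y,Z$ be fixed matrices. Then

(i) $\E\|\Omega(1-SU)^{-1}Y\|_2^2\le\|Y\|_2^2$ and $\E\|Y(1-US)^{-1}\Omega\|_2^2\le\|Y\|_2^2$;

(ii) $\E\|YTZ\|_2^{1/2}\le C(\|Y\|_2\|Z\|_2)^{1/2}$;

(iii) $\E\|\Omega(\tilde S-\tilde S')\Omega\|_1\le\|S-S'\|_1$.}

{\it Proof.}
With $R=(1-SU)^{-1}=1+ST$ we have
\begin{equation}
R+R^*-1=R^*(1-U^*S^*SU)R\ \ge\ R^*\Omega^2R ,
\label{opt}
\end{equation}
with equality for unitary $S$. Hence $h=\langle u,(2R-1)u\rangle$ is analytic in $U$, has $\re h\ge0$, and equals $\|u\|^2$ at $U=0$. So $\E\,\re h\le\|u\|^2$. This and its adjoint version give (i).

Likewise $\E|h|^{1/2}\le\sqrt2\,\E\,\re h^{1/2}\le\sqrt2\|u\|$, which is Kolmogorov's argument. We may take $S$ unitary, by dilating it and leaving the added sites open. Then $T=S^*(R-1)$, and polarization gives $\E|\langle u,Tu'\rangle|^{1/2}\le C(\|u\|\|u'\|)^{1/2}$. Take $u=Y^*\xi$ and $u'=Z\xi'$, with independent standard Gaussian vectors $\xi,\xi'$. Khintchine's inequality gives (ii).

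For (iii), use $\tilde S-\tilde S'=(1-SU)^{-1}(S-S')(1-US')^{-1}$. Apply (i) and the Schwarz inequality to each term of the singular value decomposition of $S-S'$. $\square$

{\bf Kernel estimates:}
The block of $P$ between cells at separation ${\bf r}$, $|{\bf r}|_\infty\le3L/4$, is $P_\infty({\bf r})+Q_L({\bf r})$, where $P_\infty$ refers to the infinite lattice. A standard dyadic decomposition in $|k|$, with Poisson summation, extends both terms smoothly to real ${\bf r}$. For $|\beta|\le6d$ it gives
\begin{equation}
\|\partial^\beta Q_L\|\le\frac{C\kappa}{L^{d+|\beta|}},\qquad
\|\partial^\beta P_\infty\|\le\frac{C\kappa}{|{\bf r}|^{d+|\beta|}},\qquad
\|\partial^\beta(P_\infty-K)\|\le\frac{C'}{|{\bf r}|^{d+1+|\beta|}},
\label{ker}
\end{equation}
the last two for $|{\bf r}|\ge1$. For a cube $A$, let $sA$ be the concentric cube $s$ times as wide. Then
\begin{equation}
\|S_{(5A)^c,3A}\|_2\le C\epsilon,\qquad \|S_{AB}\|_1\le C\epsilon,\qquad
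\|S^{(L)}_{BB}-S^{(\ell)}_{BB}\|_1\le C\epsilon .
\label{nuc}
\end{equation}
In the second bound, $A$ and $B$ are equal cubes of side at most $L/10$, separated by at least half their side. The third compares tori of sizes $\ell\le L$ on a cube $B$ of side at most $\ell/4$. Both follow by expanding the smooth kernel in a Fourier series, each term of which has rank at most $m$.

\section{Conductance at all length scales}

Open two disjoint sets $A,B$ and close all other sites. The Landauer conductance between them is
\begin{equation}
\tau(A,B)^2=\|\tilde S_{BA}\|_2^2=|A|-\|\tilde S_{AA}\|_2^2 .
\label{tau}
\end{equation}
It is symmetric in $A$ and $B$ by unitarity. Put $q=\E\tau$ and $g=\E\tau^2$.

Both are {\it monotone} in each set. Indeed, closing part of $B$ raises the conditional mean of $\|\tilde S_{AA}\|_2^2$, and so lowers those of $\tau^2$ and $\tau$. Both are also {\it subadditive}. For disjoint $A_1,A_2$ we have $\tau(A_1\cup A_2,B)^2=\|\tilde S_{BA_1}\|_2^2+\|\tilde S_{BA_2}\|_2^2$, and closing $A_2$ raises the moments of the first term, while closing $A_1$ raises those of the second.

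{\bf Proposition 2.}
{\it Let $\epsilon$ be small. If ${\rm dist}_\infty(A,B)\ge\ell\ge2$ and ${\rm diam}\,A\le s\ell$ with $s\geq1$, then $g(A,B)\le Cs^d\epsilon$.}

{\it Proof.}
Let $q_\ell$ and $g_\ell$ refer to the pair $A,(3A)^c$, for a cube $A$ of side $\ell=4^j\le L/100$. By monotonicity and subadditivity it suffices to show $g_\ell\le C\epsilon$.

First take two cubes $A,B$ of side $\ell$ at distance at least $4\ell$. Close only $\Lambda=(3A\setminus A)\cup(3B\setminus B)$. Put $\tau_A^2=|A|-\|S^\Lambda_{AA}\|_2^2$, and define $\tau_B$ similarly. On $A\cup B$, the matrix $S^\Lambda$ depends only on the restriction of $S$ to $3A\cup3B$. Deleting the blocks that couple $3A$ to $3B$ replaces $\tau_A,\tau_B$ by independent variables $\hat\tau_A,\hat\tau_B$, each of mean $q_\ell$. Put $\zeta^2=|\tau_A^2-\hat\tau_A^2|+|\tau_B^2-\hat\tau_B^2|$. Lemma 1(iii) and eq.(\ref{nuc}) give
\begin{equation}
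\E\zeta^2\le C\epsilon,\qquad \E\|S^\Lambda_{BA}\|_2\le C\epsilon .
\end{equation}

Now close $W=(3A\cup3B)^c$. By eq.(\ref{dyson}), $\tilde S_{BA}=S^\Lambda_{BA}+\Xi$, where $\Xi=S^\Lambda_{BW}T^\Lambda S^\Lambda_{WA}$ has conditional mean zero. Lemma 1(ii) and the monotonicity argument give
\begin{equation}
\E_W\|\Xi\|_2^{1/2}\le C(\tau_A\tau_B)^{1/2},\qquad
\E_W\|\Xi\|_2^2\le\E_W\tau^2\le\min(\tau_A,\tau_B)^2 .
\end{equation}
By H\"older's inequality, $\E_W\|\Xi\|_2$ is at most $C(\tau_A\tau_B)^{2/3}$. It is also at most $\min(\tau_A,\tau_B)$. If $\min(\hat\tau_A,\hat\tau_B)\le\zeta$, the second bound is at most $2\zeta$. Otherwise $\tau_A\tau_B\le4\hat\tau_A\hat\tau_B$. Therefore
\begin{equation}
q(A,B)\le C(q_\ell^{4/3}+\sqrt\epsilon),\qquad g(A,B)\le C(q_\ell^2+\epsilon).
\label{pair}
\end{equation}

Next let $A$ have side $4\ell$, and close $3A\setminus A$. The part of $\tilde S$ leading from $A$ to $(5A)^c$ is $S_{(5A)^c,3A}(1-US)^{-1}1_A$. By Lemma 1(i) its mean squared norm is at most $C\epsilon^2$. For the part leading to $5A\setminus3A$, close $(5A)^c$, which can only increase its moments. Then cover $A$ and $5A\setminus3A$ by cubes of side $\ell$ and use eq.(\ref{pair}). This gives
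\begin{equation}
q_{4\ell}\le C_1(q_\ell^{4/3}+\sqrt\epsilon),\qquad g_{4\ell}\le C_1(q_\ell^2+\epsilon).
\end{equation}
Lemma 1(i) also gives $g_1\le C\epsilon^2$. For small $\epsilon$, induction yields $q_\ell\le2C_1\sqrt\epsilon$, and hence $g_\ell\le C\epsilon$. $\square$

We shall need a damped version. Let $B=3A$ be damped at rate $t$, with $B^c$ open. Then
\begin{equation}
\E\left(\|G_{AB^c}\|_2^2+\|G_{B^cA}\|_2^2\right)\le g(A,B^c)/2t\le C\epsilon/t .
\label{leak}
\end{equation}
To see this, close $B\setminus A$, which raises the left side. By eq.(\ref{ward}) each term then equals $(|B^c|-\|\tilde S_{B^cB^c}\|_2^2)/4t$, and opening $A$ raises the mean of this expression.

\section{Growth of the dipole moment}

By Jensen's inequality, a logarithmic lower bound on $G$ that holds in a partly open system persists when the remaining sites are closed. We may therefore work with one disordered block at each length scale, placed wherever is convenient.

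{\bf A single block:}
Let $B$ be a cube of large side $\ell$, with all other sites open. Let $J$ map $a\in{\mathcal V}$ to the function equal to $\ell^{-d/2}a$ in every cell of $B$. The polarizability of the block is ${\mathsf A}=J^*TJ$. To control higher multipoles, define for smooth ${\mathbb C}^m$-valued functions
\begin{equation}
\|\varphi\|_B=\max_{|\beta|\le2d+1}\sup_{2B}\ell^{|\beta|}|\partial^\beta\varphi|,\qquad
{\mathcal N}(T)=\ell^{-d}\sup_{\|\varphi\|_B,\|\varphi'\|_B\le1}|\langle\varphi,T\varphi'\rangle| .
\end{equation}

{\bf Lemma 3.}
{\it For small $\epsilon$ there is a random configuration of the $U_x$, $x\in B$, called the stopped block, with three properties.

(i) Jensen's inequality holds for the passage from open to stopped, and from stopped to closed.

(ii) ${\mathcal N}(T)\le C$ with probability one.

(iii) If $u,a\in{\mathcal V}$ are unit vectors with $|\langle u,D^{-1}a\rangle|\ge\lambda$, then $|\langle u,{\mathsf A}a\rangle|\ge c$ with probability at least $c$.}

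{\it Proof.}
Begin with $B$ closed, and put ${\mathsf B}=D{\mathsf A}$. By eq.(\ref{opt}),
\begin{equation}
1+{\mathsf B}+{\mathsf B}^*=J^*R^*1_{B^c}RJ-2\,\re J^*(S-D)TJ .
\end{equation}
Let $A$ be the part of $B$ at distance at least $\xi\ell$ from $B^c$, and put $\Lambda=B\setminus A$. Lemma 1(i) gives $\E\|1_{B^c}R1_\Lambda J\|_2^2\le C\xi$. Block elimination gives $1_{B^c}R1_A=S^\Lambda_{B^cA}T^\Lambda$. Using Lemma 1(ii), Proposition 2 and $\|S-D\|\le\epsilon$, we obtain
\begin{equation}
\E\|1+{\mathsf B}+{\mathsf B}^*\|^{1/4}\le C\xi^{1/4}+C(\xi^{-d}\epsilon)^{1/4}.
\end{equation}
Choose $\xi$, and then $\epsilon_0$, so that this is at most $\lambda^{1/4}/2$.

Put $F=\langle u,{\mathsf A}a\rangle=\langle Du,{\mathsf B}a\rangle$. Then
\begin{equation}
|\langle a,(1+{\mathsf B})Du\rangle|\le|F|+\|1+{\mathsf B}+{\mathsf B}^*\| .
\end{equation}
At $U=0$ the left side is at least $\lambda$, so by Jensen's inequality the mean of its fourth root is at least $\lambda^{1/4}$. Thus $\E|F|^{1/4}\ge\lambda^{1/4}/2$, while $\E|F|^{1/2}\le C$ by Lemma 1(ii). The Paley-Zygmund inequality gives (iii) for the closed block.

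A function with $\|\varphi\|_B\le1$ has on $B$ a Fourier expansion with coefficients bounded by $C(1+|j|)^{-2d-1}$. Their square roots are summable, so Lemma 1(ii) gives $\E{\mathcal N}^{1/2}\le C$ for the closed block.

Now draw uniform phases $U$ on $B$ and consider $\zeta U$, where $\zeta$ is a planar Brownian motion started at $0$. When $\zeta$ reaches the unit circle, the block is closed. Stop the motion earlier if ${\mathcal N}$ reaches a level $M$. The functions in Jensen's inequality are submartingales along the motion, which gives (i), and (ii) holds by construction. By Doob's inequality, early stopping has probability at most $CM^{-1/2}$. So (iii) survives if $M$ is a large constant. $\square$

{\bf A sequence of blocks:}
Choose a site $x$ in the cell at the origin whose basis vector has a component of norm at least $m^{-1/2}$ in ${\mathcal V}$. Keep $x$ open. Let $b$ be a large integer, $\theta=b^{-d}$ and $\ell_j=b^{2j}$. For $j=1,2,\ldots,n_*$, place a stopped block $B_j$ of side $\ell_j$ at the point $b\ell_j\omega_j$. The directions $\omega_j$ are chosen below. Here $n_*$ is the largest integer with $b\ell_{n_*+1}\le\sqrt L$. At these distances $Q_L$ can be absorbed in the last bound of eq.(\ref{ker}).

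With $n$ blocks present, write $\sigma=(1-US)^{-1}e_x=\sum_{j=0}^n\sigma_j$. Here $\sigma_0=e_x$, and $\sigma_j$ is supported on $B_j$. If $T_j$ is the matrix $T$ of block $j$ alone, then
\begin{equation}
\sigma_j=\gamma\,T_jP(\sigma-\sigma_j),\qquad 2iG_{yx}=\gamma(P\sigma)_y\quad(y\ne x\mbox{ open}).
\label{foldy}
\end{equation}
Let $\pi_j$ be the component in ${\mathcal V}$ of the sum of $\sigma_j$ over cells. The total dipole moment is $p_n=\sum_{j\le n}\pi_j$. Put also $\pi_{<j}=\sum_{i<j}\pi_i$, $s_0=1$, and
\begin{equation}
s_j=\sup_{\|\varphi\|_{B_j}\le1}|\langle\varphi,\sigma_j\rangle|\ \ge\ \|\pi_j\| .
\end{equation}
Up to eq.(\ref{rec}), constants do not depend on $b$ or $n$.

By eq.(\ref{ker}) and Taylor's formula, the field incident on $B_j$ satisfies
\begin{equation}
\left\|(b\ell_j)^dP(\sigma-\sigma_j)-K(\omega_j)\pi_{<j}\right\|_{B_j}
\le C'\Big(b^{-1}\|\pi_{<j}\|+\sum_{i\ne j}b^{-2|i-j|}s_i\Big).
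\label{inc}
\end{equation}
With Lemma 3(ii), this implies
\begin{equation}
s_j\le C'\theta\Big(\|\pi_{<j}\|+\sum_{i\ne j}b^{-2|i-j|}s_i\Big),\qquad j\geq1 .
\label{sj}
\end{equation}
Let $W=\max_{1\le j\le n}2^{j-n}s_j$. Then $\|\pi_{<j}\|\le\|p_n\|+2^{n-j+1}W$, and $s_0\le\sqrt m\|\pi_{<1}\|$. So eq.(\ref{sj}) gives $W\le C'\theta(\|p_n\|+W)$. For large $b$ it follows that
\begin{equation}
s_j\le C'\theta\,2^{n-j}\|p_n\|\quad(j\ge1),\qquad s_0\le C'2^n\|p_n\| .
\label{cone}
\end{equation}
Thus the dipole term dominates the far field.

When block $n$ is added, the changes of $\sigma_1,\ldots,\sigma_{n-1}$ obey the same linear equations, driven by $\sigma_n$. Their sizes $s'_j$ satisfy eq.(\ref{sj}) with $s'_0=0$, $s'_n=s_n$, and $\sum_{i<j}s'_i$ in place of $\|\pi_{<j}\|$. For $W'=\max_{j<n}2^{n-j}s'_j$ this gives $W'\le C'\theta(W'+s_n)$. Hence $\|\pi_{<n}-p_{n-1}\|\le C'\theta^2\|p_n\|$. Computing $\pi_n$ from eqs.(\ref{foldy}), (\ref{inc}) and (\ref{cone}), we arrive at
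\begin{equation}
p_n=p_{n-1}+\gamma\theta\left[{\mathsf A}_nK(\omega_n)\,p_{n-1}+O(b^{-1})\|p_{n-1}\|\right].
\label{rec}
\end{equation}
The error bound holds with probability one.

Choose $\omega_n$ by applying (H2) to $p_{n-1}$, before block $n$ is drawn. By compactness we may also require $\|K(\omega_n)p_{n-1}\|\ge c\|p_{n-1}\|$. Let $u\perp p_{n-1}$ be the unit vector along the transverse part of $D^{-1}K(\omega_n)p_{n-1}$. Let $F_1$ and $F_2$ be the components of $p_n/\|p_{n-1}\|$ along $p_{n-1}$ and $u$. Then
\begin{equation}
\ln\frac{\|p_n\|}{\|p_{n-1}\|}\ge\ln|F_1|+\frac12\ln\left(1+|F_2/F_1|^2\right).
\end{equation}
Since $F_1=1$ when block $n$ is open, Jensen's inequality shows that $\ln|F_1|$ has nonnegative conditional mean. Fix $b$ large. Then $|F_1|\le2$, and by Lemma 3(iii) and eq.(\ref{rec}), $|F_2|\ge c\theta$ with conditional probability at least $c$.

The increments of $\ln\|p_n\|$ are therefore bounded, with conditional mean at least $c\theta^2$. Also $n_*\ge c\ln L$. By Azuma's inequality there is $\mu>0$ such that, for large $L$,
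\begin{equation}
{\rm Prob}\left(\|p_{n_*}\|\ge L^{\mu}\right)\ge1/2 .
\label{grow}
\end{equation}

{\bf Return to the closed system:}
Let $y$ be uniform in the set $Y$ of sites with $b\ell_{n_*+1}\le|{\bf r}|\le2b\ell_{n_*+1}$. By eqs.(\ref{ker}) and (\ref{cone}), the field there is $P\sigma=K({\bf r})p_{n_*}+O(b^{-2})|{\bf r}|^{-d}\|p_{n_*}\|$. Hence $|G_{yx}|\ge cL^\mu/|Y|$ with probability at least $c$.

Now close every site except $x$ and $y$. The closed sites are independent and Cauchy distributed, because the blocks lie in disjoint shells and each position depends only on earlier shells. On the event just found, the nonnegative variable $-\ln|G_{yx}|$ has conditional mean at most $\ln|Y|-\mu\ln L+C'$. Since $\ln|Y|\le C\ln L$, Markov's inequality gives
\begin{equation}
{\rm Prob}\left(|G_{yx}|\ge L^{\mu/2}/|Y|\right)\ge c\qquad(\mbox{only $x,y$ open}).
\label{far}
\end{equation}
This exceeds the bare amplitude $1/|Y|$ by a power of $L$.

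\section{Eigenfunction and spectral statistics}

{\bf Lower bound on the entropy:}
Write ${\mathcal G}(z)=(H-z)^{-1}$ and ${\mathcal G}_{xx}=1/(V_x-\Sigma_x(z))$, where $\Sigma_x$ does not depend on $V_x$. An eigenvalue with $\psi_n(x)\ne0$ solves $\Sigma_x(E_n)=V_x$, and $|\psi_n(x)|^{-2}=\Sigma'_x(E_n)\ge1$. Integrating over $V_x$,
\begin{equation}
\E\sum_nf(E_n){\mathcal S}_n=\int dE\,f(E)\sum_x\E\left[\varrho(\Sigma_x(E))\ln\Sigma'_x(E)\right].
\label{avg}
\end{equation}
We bound the integrand by counting resonances, as in the method of \cite{aw}.

The restriction of ${\mathcal G}$ to $\{x,y\}$ is $({\rm diag}(V_x,V_y)-\Sigma)^{-1}$, where the $2\times2$ matrix $\Sigma(E)$ is Hermitian and independent of $V_x,V_y$. With $x,y$ open it is $(-i-\Sigma)^{-1}$. So eq.(\ref{far}) holds for $|\Sigma_{yx}|$ as well. Jensen's inequality for the determinant of $(-i-\Sigma)^{-1}$ gives $\E\ln(1+\|\Sigma\|^2)\le C'$. We may therefore add to eq.(\ref{far}) the condition $\|\Sigma\|\le M$, for a constant $M$.

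The vector $\varphi={\mathcal G}e_x/{\mathcal G}_{xx}$ satisfies
\begin{equation}
\varphi_y=\frac{\Sigma_{yx}}{V_y-\Sigma_{yy}},\qquad
\|\varphi\|^2=\Sigma'_x=\langle u,\Sigma'u\rangle,\quad u=(1,\varphi_y).
\label{phi}
\end{equation}
Suppose $\|\Sigma\|\le M$ and $\Tr\Sigma'\le a$. With conditional probability at least $c|\Sigma_{yx}|$, we have $1\le|\varphi_y|\le2$, and then $\|\varphi\|^2\le5a$. A vector with this norm has at most $5a$ entries of modulus one or more. Hence
\begin{equation}
\sum_{y\in Y}\E\left[\,|\Sigma_{yx}|\,;\ \|\Sigma\|\le M,\ \Tr\Sigma'\le a\right]\le C'a .
\end{equation}
Take $a=L^{\mu/4}$ and compare with eq.(\ref{far}). It follows that $\|\Sigma\|\le M$ and $\Tr\Sigma'>a$ hold together with probability at least $c$.

Suppose, by symmetry, that $\Sigma'_{xx}>a/2$. The cross term in eq.(\ref{phi}) is nonnegative when $V_y-\Sigma_{yy}$ lies in one of the two intervals $\pm[1,2]$. This has conditional probability at least $c$, and it gives $\Sigma'_x>a/2$ and $|\Sigma_x|\le M+M^2$. By translation invariance, the sum in eq.(\ref{avg}) is at least $cN\ln N$, uniformly on $I$. This proves the lower bound in (a).

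{\bf Two sum rules:}
Put $\rho_x=\im{\mathcal G}_{xx}(z)$ and $\eta=\im z$. The function $\rho_x$ is harmonic, with $\eta|\nabla\rho_x|\le\rho_x\le1/\eta$. Define
\begin{equation}
\Delta_x=\rho_x-\frac{\eta^2|\nabla\rho_x|^2}{\rho_x},\qquad
\delta_L(z)=\frac{\E\sum_x\Delta_x}{\E\sum_x\rho_x},\qquad
h_L(\eta)=\eta\int_\eta^\infty\delta_L(z_s)\frac{ds}{s^2}.
\end{equation}
Both $\delta_L$ and $h_L$ lie in $[0,1]$. The next lemma is an auxiliary link between entropy and compressibility, of the kind proposed by Bogomolny and Giraud \cite{bg} and tested numerically in \cite{jir}.

{\bf Lemma 4.}
{\it For $\eta=r/\nu\le1/10$,}
\begin{equation}
1-\chi_L=h_L(\eta)+O(\eta),\qquad h_L(\eta)\le2r,\qquad
\overline{\mathcal S}_L=\Big\langle\int_0^1h_L(\eta)\frac{d\eta}{\eta}\Big\rangle_f+O(1).
\label{sum}
\end{equation}

{\it Proof.}
Let $\Phi=(\Tr\im G)^2-\Tr(\im G)^2$, a sum of Minami's determinants \cite{minami}. Damp site $y$ at rate $t_y$. As a function of $v_y$, the matrix $G$ is a constant plus $G_{yy}uu'^*$, with fixed vectors $u,u'$. So $\Phi$ is a harmonic function of $v_y$ minus
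\[
\tfrac12\left(\|u\|^2\|u'\|^2-|\langle u',u\rangle|^2\right)|G_{yy}|^2 .
\]
The means of harmonic functions do not depend on $t_y$. Writing $G_{yy}=1/(v_y-\Sigma_y)$, we have $|G_{yy}|^2=\im G_{yy}/(t_y+\im\Sigma_y)$. Thus $\partial_{t_y}\E|G_{yy}|^2=-\E(|G_{yy}|^4/\im G_{yy})$. Set all $t_y=t$, sum over $y$, and use eqs.(\ref{ward}) and (\ref{damp}). This gives $d\,\E\Phi/dt=\nu\delta_L(z_\eta)/2t^2$. Integrating from the open system, $t=1$,
\begin{equation}
\E\Phi=\nu^2\left(1-\frac1{\Tr P}\right)-\frac{\nu\,h_L(\eta)}{2\eta}.
\label{Phi}
\end{equation}
Since $\Phi\ge0$, we get $h_L\le2r$. Moreover $t^2\Phi=X^2-\sum_n\phi(E_n)^2$, and $\E\sum_n\phi(E_n)^2=\frac r2(1+O(\eta))$. This proves the first relation. The bound $\E\Phi\le\nu^2$ also shows that the spectrum is almost surely simple, because a double level would make $\int\Phi\,dE$ diverge as $\eta\to0$.

For the last relation put
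\begin{equation}
s(\eta)=-\frac1\pi\int de\,f(e)\,\E\sum_x\rho_x\ln(\eta\rho_x),\qquad z=e+i\eta .
\end{equation}
As $\eta\to0$ the levels separate, and $s(\eta)\to\E\sum_nf(E_n)({\mathcal S}_n+\ln4)$. The convergence is dominated because $-u\ln u$ is subadditive. Harmonicity gives
\begin{equation}
-\partial_\eta^2\left[\rho_x\ln(\eta\rho_x)\right]
=\frac{\Delta_x}{\eta^2}-\frac{2\partial_\eta\rho_x}{\eta}+\partial_e^2\left[\rho_x\ln(\eta\rho_x)\right].
\end{equation}
The last two terms contribute $O(N/\eta)$ to $s''$, since $\E\rho_x$ and $f$ are smooth. Also $s(1)$ and $s'(1)$ are $O(N)$. By Taylor's formula,
\begin{equation}
s(0^+)=\frac1\pi\int_0^1\frac{d\eta}{\eta}\int de\,f(e)\,\E\sum_x\Delta_x+O(N).
\end{equation}
The substitution $e=E(1+\eta)$ changes the smooth factors by $O(\eta)$. Finally, $\int_0^1\delta_L\,d\eta/\eta$ and $\int_0^1h_L\,d\eta/\eta$ differ by at most $1$. $\square$

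{\bf Dependence on system size:}
The conductance bound allows us to compare tori of different sizes.

{\bf Lemma 5.}
{\it For $C\le\ell\le L$ and $\eta\le1/10$,}
\begin{equation}
|h_L(\eta)-h_\ell(\eta)|\le C\sqrt{\frac{\epsilon}{\eta\,\nu_\ell}}+10\eta .
\label{loc}
\end{equation}

{\it Proof.}
Put $u=\epsilon/\eta\nu_\ell$. It suffices to prove $|\delta_L-\delta_\ell|\le C\sqrt u$ at $z_\eta$ for all $\eta\le1/10$, and we may assume $u\le1$. In each torus take a cube $A$ of side $\lfloor\ell/12\rfloor$. Use the same $V$ on $B=3A$, and damp all sites at rate $t=\eta/(1+\eta)$.

For $x\in A$ put $w_x=\|G^B_{xB^c}\|^2+\|G^B_{B^cx}\|^2$. By eq.(\ref{dyson}) and Lemma 1(ii), the conditional mean of $|G_{xx}-G^B_{xx}|^{1/2}$ is at most $Cw_x^{1/2}$. The two imaginary parts are nonnegative and have equal means, so
\begin{equation}
\E|\im G_{xx}-\im G^B_{xx}|\le2\,\E\sqrt{\im G^B_{xx}\,|G_{xx}-G^B_{xx}|}\le C\,\E\sqrt{w_x\,\im G^B_{xx}} .
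\end{equation}
By eq.(\ref{leak}), the sum of this over $A$ is at most $C\nu_\ell\sqrt u$.

On $B$, the matrix $G^B$ depends on the torus only through $S_{BB}$. By eqs.(\ref{cay}), (\ref{nuc}) and Lemma 1(iii), its two versions differ by at most $C\epsilon/t$ in mean trace norm. Altogether,
\begin{equation}
\sum_{x\in A}\E\left|\rho_x^{(L)}-\rho_x^{(\ell)}\right|\le C\nu_\ell\sqrt u .
\label{l1}
\end{equation}

Each point of the circle $|z-z_\eta|=\eta/2$ has the form $E'+\eta'(E'+i)$, with $\eta'$, $\epsilon(E')$ and $\nu_\ell(E')$ comparable to their values at the center. So eq.(\ref{l1}) holds on this circle. By harmonicity it then holds for $\eta\nabla\rho_x$ at $z_\eta$. Now $\Delta_x$ is a Lipschitz function of $(\rho_x,\eta\nabla\rho_x)$ on the cone $\eta|\nabla\rho_x|\le\rho_x$. By translation invariance the sums defining $\delta$ may be restricted to $A$, and $\sum_{x\in A}\E\rho_x$ is of order $\nu_\ell$. The claim follows. $\square$

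{\bf Completion of the proof:}
If $r\le\epsilon^{1/3}$, part (b) follows from $h_L\le2r$. Otherwise choose $\ell\le L$ with $\eta\nu_\ell$ of order $\epsilon^{1/3}$. This is possible for small $\eta$, and (b) is trivial for the remaining $\eta$ if $C'$ is large. Lemmas 4 and 5 give $h_L\le C\epsilon^{1/3}+C'\eta$, which proves (b). Insert this in the last relation of eq.(\ref{sum}), using $h_L\le2\nu\eta$ for $\eta<1/\nu$. This proves the upper bound in (a).

For (c), take $L=2^n$ and $\eta_j=r/\nu_{2^j}$. The function $h_L(\eta)/\eta$ is nonincreasing, so $h_L\le Ch_L(\eta_j)$ on $[\eta_j,\eta_{j-1}]$. Lemma 5 with $\ell=2^j$, together with the lower bound in (a), gives
\begin{equation}
cn\le\overline{\mathcal S}_L\le C\sum_{j\le n}\left(\langle1-\chi_{2^j}(E,r)\rangle_f+r^{-1/2}\right)+O(1).
\end{equation}
For large $r_0$ this is (c).

For (d) we need convergence of moments. Changing one $V_x$ is a rank-one perturbation, so it changes $X$ by at most $1$. The mean of $\rho_x$ over $V_x$ is at most $1$. Since $X=\eta\sum_x\rho_x$, the resampling argument of \cite{cgk} gives $\E X^{k+1}\le\eta N\,\E(X+1)^k$. All moments of $X$ are thus bounded at fixed $r$. Levels more than $M$ spacings away contribute $O(1/M)$ to $\E X$. Hence convergence in law of the levels implies $\chi_L(E,r)\to\chi(r)$.

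The constant in (c) does not depend on $f$. By Fatou's lemma, $\liminf_j\chi_{2^j}(E,r)\le1-c$ for almost every $E\in I$ and all integers $r\ge r_0$. With (b), this proves (d). $\square$

\section{Examples: chequerboard and $\alpha$-${\mathcal T}_3$ lattices}

{\bf Chequerboard and related lattices:}
The flat bands of the chequerboard, kagome and pyrochlore lattices consist of the divergence-free fields on the bonds of a bipartite parent lattice \cite{cps}. The Lieb lattice has the same projector as the chequerboard; for these two we take $L$ even and orient the bonds so that the touching is at $k=0$. The Laplacian of the parent lattice has one simple eigenvalue that vanishes quadratically at $k=0$. Hence, near that point, $\hat P$ is a smooth matrix minus the projector on a smooth vector that vanishes linearly. This gives (H1), with ${\mathcal V}\cong{\mathbb C}^d$ the space of uniform fields and, in Cartesian coordinates,
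\begin{equation}
K(\omega)\propto d\,\omega\omega^T-1 .
\end{equation}

Take $\Pi=0$. For a unit vector $p$ put $a=(d\,\omega\omega^T-1)p$. Averaging over $\omega$,
\begin{equation}
\overline{\|a\|^2}=d-1,\qquad
\overline{|\langle p,a\rangle|^2}=\frac{d\,(2+|p^Tp|^2)}{d+2}-1\le\frac{d-1}{2}.
\end{equation}
So (H2) holds with $\lambda=1/2$. Since $\epsilon(E)=2\kappa/\sqrt{1+E^2}$, the theorem applies to every compact interval in the wings $|E|\ge E_0$, where $E_0$ depends only on the lattice. The wings hold a fixed fraction of the states. As $0\le{\mathcal S}_n\le\ln N$ for every state, the entropy averaged over the {\it whole} band also lies between $c\ln N$ and $(1-c)\ln N$.

{\bf The $\alpha$-${\mathcal T}_3$ lattice:}
Here hub sites are coupled to two rim sublattices, with nearest-neighbor amplitudes $\cos\vartheta$ and $\sin\vartheta$, and $\alpha=\tan\vartheta$ \cite{raoux}. The flat band lives on the rims. With $F=1+e^{ik_1}+e^{ik_2}$,
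\begin{equation}
\hat P=\begin{pmatrix}\sin^2\vartheta&-\sin\vartheta\cos\vartheta\;F/\bar F\\ -\sin\vartheta\cos\vartheta\;\bar F/F&\cos^2\vartheta\end{pmatrix}.
\end{equation}
A $3\times3$ supercell folds both zeros of $F$ to $k=0$, and (H1) holds. We define $\hat P(0)$ as a directional limit, which corresponds to an infinitesimal twist of the boundary conditions. Let $\Pi$ project on the second rim sublattice. Then $\kappa\le C\alpha$.

The space ${\mathcal V}$ has dimension four, two for each zero of $F$. Let $\phi$ be the polar angle of $\omega$ in Cartesian coordinates. Up to a common factor, $D^{-1}K(\omega)$ is a direct sum of two off-diagonal $2\times2$ matrices, whose entries are $e^{2i\phi}$ and $e^{-2i\phi}$ times constant phases. This matrix is unitary. Its expectation in a unit vector is $c_+e^{2i\phi}+c_-e^{-2i\phi}$ with $|c_\pm|\le1/2$, which has mean square at most $1/2$. So (H2) holds with $\lambda=1/2$, for all $E$ and all $\alpha>0$.

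Consequently there is an absolute constant $\alpha_0$ such that, for $0<\alpha\le\alpha_0$, the theorem applies to every compact energy interval, including the band center.

\section{Comparison with Brownian ensembles}

The ensemble matched to the flat band in \cite{ps} is a diagonal Gaussian matrix perturbed by a GOE matrix with entries of variance proportional to $\Lambda/N^2$. In the unitary version, the exact form factor tends to $1$ at small times for every $\Lambda$ \cite{krav}. The following argument shows that the real version also has no fractional compressibility.

Let the perturbation evolve as a matrix Brownian motion up to time $s=\Lambda/N^2$. Let ${\mathcal G}$ be the resolvent, with $\eta$ of order $r/N$, and put $Z=\eta\,\Tr{\mathcal G}$, so that $X=\im Z$. It\^o's formula gives
\begin{equation}
dZ=d{\mathcal M}+\left(Z\,\Tr{\mathcal G}^2+\eta\,\Tr{\mathcal G}^3\right)ds ,
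\end{equation}
with ${\mathcal M}$ a martingale. Each of $|\Tr{\mathcal G}^2|$, $\eta|\Tr{\mathcal G}^3|$ and the rate of quadratic variation of ${\mathcal M}$ is at most $2X/\eta^2$. Wegner's bound gives $\E X=O(r)$, so their time integrals have mean $O(\Lambda/r)$. Initially $Z=O(r)$ in probability. By Gronwall's inequality, $X$ changes by $O(1)$ in probability, uniformly in $N$ and $r\ge1$. This is negligible beside its initial Poisson fluctuations, of order $\sqrt r$. Hence $\liminf_{r\to\infty}\chi(r)\ge1$ for every finite $\Lambda$.

By part (d), at almost every energy covered by the theorem, the flat band statistics cannot converge to that of any such ensemble. No choice of the single parameter $\Lambda$ reproduces it. This is compatible with the approximate agreement of spacing distributions reported in \cite{ps}, which tests only short-range correlations, and for Gaussian disorder.

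\section{Conclusion}

We have shown that weak on-site disorder makes a flat band critical over whole intervals of energy, in lattices with finite-range hopping. Two estimates are responsible. The conductance stays bounded at all scales, which excludes metallic statistics. The dipole moment grows as a power of the scale, which excludes Poisson statistics and forces a positive information dimension. The resulting statistics lies outside the Brownian family.

Several questions remain open. The proof uses the Cauchy law in an essential way, so it does not cover Gaussian disorder. It needs small $\epsilon$, so it does not reach the center of the chequerboard band. We have not proved that the level statistics or $\overline{\mathcal S}_L/\ln N$ has a limit; without a limit, the bound $\chi\le1-c$ is established only on average over dyadic sizes. Finally, we take $w\to0$ before $L\to\infty$, and the crossover at fixed $w$ requires a separate analysis.

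\begin{thebibliography}{99}
\bibitem{goda} M. Goda, S. Nishino and H. Matsuda, Phys. Rev. Lett. {\bf 96}, 126401 (2006).
\bibitem{cadez} T. \v{C}ade\v{z}, Y. Kim, A. Andreanov and S. Flach, arXiv:2107.11365.
\bibitem{cps} J. T. Chalker, T. S. Pickles and P. Shukla, Phys. Rev. B {\bf 82}, 104209 (2010).
\bibitem{jl} T. Jonckheere and J. M. Luck, J. Phys. A {\bf 31}, 3687 (1998).
\bibitem{liu} F. Liu, Z.-C. Yang, P. Bienias, T. Iadecola and A. V. Gorshkov, arXiv:2012.03946.
\bibitem{ps} P. Shukla, {\it Disorder perturbed Flat Bands II: a search for criticality}, arXiv:1807.02436.
\bibitem{lev} L. S. Levitov, Phys. Rev. Lett. {\bf 64}, 547 (1990); Ann. Phys. (Leipzig) {\bf 8}, 697 (1999).
\bibitem{aae} I. L. Aleiner, B. L. Altshuler and K. B. Efetov, Phys. Rev. Lett. {\bf 107}, 076401 (2011).
\bibitem{dkb} X. Deng, I. M. Khaymovich and A. L. Burin, arXiv:2205.14715.
\bibitem{sfb} M. I. Stockman, S. V. Faleev and D. J. Bergman, Phys. Rev. Lett. {\bf 87}, 167401 (2001).
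\bibitem{fyy} J. Fan, F. Yang and J. Yin, arXiv:2604.12248.
\bibitem{ku} J. P. Keating and H. Uebersch\"ar, arXiv:2611.08087.
\bibitem{lloyd} P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).
\bibitem{herman} M. R. Herman, Comment. Math. Helv. {\bf 58}, 453 (1983).
\bibitem{am} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).
\bibitem{sabot} C. Sabot, arXiv:2611.27863.
\bibitem{furst} H. Furstenberg, Trans. Amer. Math. Soc. {\bf 108}, 377 (1963).
\bibitem{aw} M. Aizenman and S. Warzel, Commun. Pure Appl. Math. {\bf 69}, 2195 (2016).
\bibitem{bg} E. Bogomolny and O. Giraud, Phys. Rev. Lett. {\bf 106}, 044101 (2011).
\bibitem{jir} S. Jiricek, M. Hopjan, V. Kravtsov, B. Altshuler and L. Vidmar, arXiv:2506.11675.
\bibitem{minami} N. Minami, Commun. Math. Phys. {\bf 177}, 709 (1996).
\bibitem{cgk} J.-M. Combes, F. Germinet and A. Klein, J. Stat. Phys. {\bf 135}, 201 (2009).
\bibitem{raoux} A. Raoux, M. Morigi, J.-N. Fuchs, F. Pi\'echon and G. Montambaux, Phys. Rev. Lett. {\bf 112}, 026402 (2014).
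\bibitem{krav} V. E. Kravtsov, I. M. Khaymovich, E. Cuevas and M. Amini, New J. Phys. {\bf 17}, 122002 (2015).
\end{thebibliography}

\end{document}
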